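\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Exact Results for the Atom-Dimer Attraction in Fermi-Fermi Mixtures
at and beyond the Breakup Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a fermionic atom colliding with a weakly bound dimer that contains an identical fermion, near a broad Feshbach resonance.
For every mass ratio below the Efimov threshold, we reduce each phase shift at the dimer breakup threshold to one explicit integral, and we derive a sum rule for its average over all lower energies.
Far above breakup, we obtain the forward-scattering amplitude analytically when the identical fermions are not heavier than the third atom.
In this range the thermally averaged interaction becomes attractive at high temperature above a unique critical mass ratio, close to $0.40$.
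The sign reversal of the atom-dimer interaction thus occurs even when the identical fermions are the lighter species.
\end{abstract}

\maketitle

On the molecular side of a Feshbach resonance, a two-component Fermi gas behaves as a mixture of atoms and dimers.
A slow atom is repelled by a dimer because of the Pauli principle \cite{Petrov2003}.
In odd partial waves, however, exchange of the third atom produces an attraction, which grows with the ratio $\alpha=m_\uparrow/m_\downarrow$ of the mass of the identical fermions to that of the third atom.
It binds trimers for $\alpha>8.17$ \cite{Kartavtsev} and leads to the Efimov effect for $\alpha>13.6$ \cite{Efimov}.

Jag {\it et al.}\ \cite{Jag} observed that this attraction can overcome the repulsion in a $^{40}$K-$^6$Li mixture ($\alpha=6.64$).
They explained their radio-frequency (rf) line shifts by the forward-scattering amplitude $f(0)$, computed numerically following Refs.~\cite{Levinsen2009,Levinsen2011}.
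Their analysis was limited to $k_{\rm B}T\lesssim E_{\rm b}/2$, where $E_{\rm b}$ is the dimer binding energy, and it relied on an extrapolation above the breakup threshold.
For equal masses they found a repulsive thermal average.
Other work has provided analytical approximations for $s$ and $p$ waves \cite{Alzetto} and numerical threshold cross sections in the non-Efimovian channels \cite{Kartavtsev,Helfrich}; see Ref.~\cite{Zaccanti} for a review.
At high energy, the closest result is Nishida's expansion for a fast atom in an equal-mass gas, whose three-body coefficients were found numerically \cite{Nishida}.

In this Letter, we derive exact expressions for zero-range interactions below, at, and far above the breakup threshold.
The first two hold in all partial waves for all $\alpha<13.6$, which includes K-Li.
The third holds for $\alpha\le1$ and determines for which of these mass ratios the interaction becomes attractive at high temperature.
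The work is theoretical, and the derivations are given in the Supplemental Material.

We denote the atom-atom scattering length by $a>0$, the atom-atom and atom-dimer reduced masses by $\mu$ and $\mu_3$, and the collision energy by $E_{\rm coll}=\hbar^2k^2/2\mu_3$.
We assume that there is no short-range three-body resonance.
The masses enter through
\begin{equation}
u=\sin\phi=\frac{\alpha}{1+\alpha},\qquad c=\cos\phi=\sqrt{\mu/\mu_3}.
\end{equation}
Let $\Phi_{ls}(\theta)$ be the solution of $\Phi''=[s^2+l(l+1)/\sin^2\theta]\Phi$ that vanishes at $\theta=0$ and equals 1 at $\theta=\pi/2$.
All our results are expressed in terms of
\begin{equation}
\gamma_l(s)=\Phi_{ls}'(\pi/2)=2\left|\frac{\Gamma\big(\frac{l+2+is}{2}\big)}{\Gamma\big(\frac{l+1+is}{2}\big)}\right|^2,
\qquad
X_l(s)=\frac{(-1)^l\,\Phi_{ls}(\phi)}{uc\,\gamma_l(s)} .
\label{defs}
\end{equation}
These functions are elementary. For example, $\gamma_0=s\coth(\pi s/2)$ and $X_0=\sinh(s\phi)/[uc\,s\cosh(\pi s/2)]$.
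The combination $\lambda_l=1+X_l$ is Efimov's function \cite{Efimov,CastinTignone}, which is positive for real $s$ when $\alpha<13.6$.

At the breakup threshold, $E_{\rm coll}=E_{\rm b}$, the phase shifts are
\begin{equation}
\delta_l=-\int_0^\infty ds\,\ln\lambda_l(s).
\label{thr}
\end{equation}
We obtain this formula by the Mellin-transform method developed for three-body recombination \cite{Macek,Mora,PetrovLH}.
It proves that $\delta_l$ is negative for even $l$ and positive for odd $l$, and that each $|\delta_l|$ increases with $\alpha$, a trend inferred numerically in Ref.~\cite{Helfrich}.
The same integrals appear in the formula of Gao, Endo, and Castin \cite{Gao} for the third virial coefficient of the trapped {\it unitary} gas, $B_{2,1}=-\sum_l(2l+1)\int_0^\infty ds\,\ln\lambda_l/2\pi$.
Hence
\begin{equation}
\sum_{l}(2l+1)\,\delta_l=2\pi B_{2,1},
\label{virial}
\end{equation}
which links collisions at finite $a$ to thermodynamics at infinite $a$.

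Table~\ref{tab} lists the threshold phase shifts and $k\,{\rm Re}f(0)=\sum_l(l+\frac12)\sin2\delta_l$, which is positive for a net attraction.
For equal masses the attraction is marginal, in line with the zero crossing just below threshold reported in Ref.~\cite{Jag}.
It is strong at $\alpha=4$, close to the Dy-K ratio.
For K-Li the $p$-wave phase shift has passed $\pi/2$ and the sum is negative, in line with the second sign change that Ref.~\cite{Jag} found in the broad-resonance limit.

\begin{table}[h]
\begin{tabular}{c|cccc|c}
\hline
$\alpha$ & $\delta_0$ & $\delta_1$ & $\delta_2$ & $\delta_3$ & $k\,{\rm Re}f(0)$\\
\hline
1    & $-0.96$ & $0.24$ & $-0.05$ & $0.01$ & $+0.04$\\
4    & $-1.58$ & $0.91$ & $-0.30$ & $0.14$ & $+0.66$\\
6.64 & $-2.03$ & $1.58$ & $-0.54$ & $0.30$ & $-0.65$\\
\hline
\end{tabular}
\caption{Values at the breakup threshold, from Eq.~(\ref{thr}). The last column includes all partial waves.}
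\label{tab}
\end{table}

Below threshold, the phase shifts obey an exact sum rule.
With $\eta=\sqrt{1-E_{\rm coll}/E_{\rm b}}$,
\begin{equation}
\int_0^1 d\eta\,\delta_l+\pi\sum_j\Big(\sqrt{E_j/E_{\rm b}}-1\Big)
=-\frac{\pi}{2}\int_0^\infty ds\,\frac{s\tanh\pi s}{\gamma_l}\,\frac{X_l}{\lambda_l}.
\label{sumrule}
\end{equation}
Here $-E_j$ are the energies of the trimers with angular momentum $l$, and $\delta_l$ starts from $\pi$ times their number.
K-Li has no trimer, and Eq.~(\ref{sumrule}) gives a mean $p$-wave phase shift of $1.58$.
The average over the entire elastic window is thus close to the resonant value $\pi/2$.

We now turn to the regime of collisional dissociation.
For $\alpha\le1$ and $ka\to\infty$,
\begin{equation}
f(0)=\frac{i}{c^4k}+\frac{C+o(1)}{k^2a},\qquad C=C_1+C_2,
\label{high}
\end{equation}
where
\begin{align}
C_1&=\frac{1}{c^6}\left[\frac2\pi\Big(c+\frac\phi u\Big)-1\right]-\frac{2}{(1-u)(1+u)^3},
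\label{C1}\\
C_2&=\frac1c\sum_{l=0}^\infty(2l+1)\int_0^\infty ds\,\frac{s\sinh\pi s}{\gamma_l}\,\frac{|X_l|^3}{\lambda_l}.
\label{C2}
\end{align}
The leading term describes scattering from the unlike atom alone.
Since $C$ is real, the total cross section has no correction of relative order $1/ka$.
The constant $C_1$ comes from the first two orders in the exchange.
All higher orders are collected in $C_2$, where every partial wave, {\it including the $s$ wave}, contributes an attraction.

We prove that $C$ increases strictly with $\alpha$, from $-1$ at $\alpha\to0$ to a positive value at $\alpha=1$.
It therefore vanishes at a single mass ratio $\alpha_*$.
Evaluating the integrals gives
\begin{equation}
\alpha_*\approx0.40,\qquad C(\alpha=1)\approx2.10 .
\end{equation}

Two independent checks are available.
For $\alpha\to0$ the fermions move independently around a fixed center, so that $f(0)=-1/(a^{-1}+ik)$ and indeed $C=-1$.
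For $\alpha=1$, Nishida \cite{Nishida} found that an atom of momentum $\hbar q$ has the energy shift $(\hbar^2/2mq^2)(32\pi n_\downarrow/a-7.54\,{\cal C})$, where ${\cal C}$ is the contact density.
A dimer gas has $n_\downarrow=n_{\rm D}$ and ${\cal C}=8\pi n_{\rm D}/a$, and $k=2q/3$.
Equation~(\ref{high}) then predicts the coefficient $4+27C/16=7.54$.
The equal-mass attraction is thus implicit in Nishida's number, for which Eqs.~(\ref{C1}) and (\ref{C2}) provide an exact expression and an extension to unequal masses.

We finally discuss the rf line shift, which in impact theory is $\delta\nu=-\hbar n_{\rm D}{\rm Re}\langle f(0)\rangle/\mu_3$ \cite{Baranger,Jag}.
In the thermal average, $\langle k^{-2}\rangle=\hbar^2/\mu_3k_{\rm B}T$, while any bounded energy interval carries a weight of only $O(T^{-3/2})$.
Therefore
\begin{equation}
{\rm Re}\langle f(0)\rangle=\big[2c^2C+o(1)\big]\,a\,\frac{E_{\rm b}}{k_{\rm B}T},\qquad k_{\rm B}T\gg E_{\rm b}.
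\end{equation}
At $T\to0$ the same quantity tends to minus the atom-dimer scattering length and is negative \cite{Petrov2003}.
The line shift must consequently change sign for every $\alpha_*<\alpha\le1$.
Here $T$ characterizes the collisions, so hot probe atoms in a cold dimer cloud would suffice.
The shift is smaller than the linewidth by a factor of order $1/ka$.

In conclusion, we have obtained exact atom-dimer phase shifts at breakup for all non-Efimovian mass ratios, a sum rule below breakup, and a criterion for attraction far above it.
The criterion shows that the sign reversal seen in Ref.~\cite{Jag} does not require heavy fermions.

Two extensions remain open.
For $\alpha>1$ the integrals in Eq.~(\ref{C2}) diverge, and we have not established the high-energy limit.
We have also set the resonance length $R^*$ to zero; comparison with the two-body amplitude suggests that Eq.~(\ref{high}) requires $k^2aR^*\ll1$.
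Our formulas therefore do not replace the numerical curves for the narrow resonance used in Ref.~\cite{Jag}.

\section*{Supplemental Material}

\subsection{The three-body equation and its diagonalization}

We set $\hbar=2\mu=1$ and $\kappa=1/a$, so that the total energy is $E=c^2k^2-\kappa^2$.
The Skorniakov--Ter-Martirosian equation \cite{STM,Petrov2003} for the atom-pair wave function $F$ reads
\begin{equation}
[w(p)-\kappa]F({\bf p})+\int\frac{d^3q}{2\pi^2}V({\bf p},{\bf q})F({\bf q})=0,
\label{stm}
\end{equation}
with $w=\sqrt{c^2p^2-E}$ and $V=(p^2+q^2+2u\,{\bf p}\cdot{\bf q}-E)^{-1}$.
The scattering amplitude follows from
\begin{equation}
t({\bf p},{\bf p}')=V({\bf p},{\bf p}')-\int\frac{d^3q}{2\pi^2}\,
\frac{V({\bf p},{\bf q})\,t({\bf q},{\bf p}')}{w(q)-\kappa},
\qquad f(0)=-\frac{2\kappa}{c^2}\,t({\bf k},{\bf k}).
\label{tmat}
\end{equation}
At fixed real momenta, $t$ is analytic for ${\rm Im}\,E>0$, and its physical value is the limit $E+i0$.

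For $E=-\rho^2<0$ we use the variable of Minlos and Faddeev \cite{Minlos}, $cp=\rho\sinh x$, and put $z=\kappa/\rho$.
In partial wave $l$, the function $\chi=\sinh x\cosh x\,F_l$ satisfies
\begin{equation}
(1+X-zM)\chi=0,\qquad M=\sech x,\qquad
X(x,x')=\frac{(-1)^l}{\pi uc}\,Q_l\!\left(\frac{p^2+p'^2+\rho^2}{2upp'}\right)
\label{op}
\end{equation}
on $0<x<\infty$, where $Q_l$ is the Legendre function of the second kind.
We expand in the functions
\begin{equation}
e_{ls}(x)=i^{l+1}\sqrt{h_l/\pi}\;\Phi_{ls}(-ix),\qquad h_l=\frac{s\sinh\pi s}{\gamma_l},\qquad s>0.
\end{equation}
They are the real eigenfunctions of $-\partial_x^2+l(l+1)/\sinh^2x$ with eigenvalue $s^2$.
They are complete and normalized to $\delta(s-s')$, being the radial waves of three-dimensional hyperbolic space \cite{Bander}.

{\em Exchange operator} --
We follow Efimov's construction \cite{Efimov,Macek}.
Let $r=R\cos\theta$ be the size of the pair, and let $y=R\sin\theta$ be the atom-pair distance divided by $c$.
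The function $\psi=K_{is}(\rho R)\Phi_{ls}(\theta)Y_{lm}(\hat{\bf y})/ry$ solves the free Schr\"odinger equation for $r\neq0$.
As $r\to0$, it behaves as $F_s\,(1/r-\gamma_l/y)$ with $F_s=K_{is}(\rho y)Y_{lm}/y$.
At $r=0$ the exchanged coordinates are $r'=cy$ and ${\bf y}'=-u{\bf y}$, so the exchanged function equals $F_s\gamma_lX_l/y$.

The term $wF$ and the integral in Eq.~(\ref{stm}) represent these two regular parts, $F_s\gamma_l/y$ and $F_s\gamma_lX_l/y$, respectively.
The integral acting on $F_s$ therefore equals $X_l\,wF_s$.
By formula 6.576.3 of Ref.~\cite{GR},
\begin{equation}
\int_0^\infty dy\,y\,j_l(cpy)K_{is}(\rho y)=\frac{\pi^{3/2}}{2\rho^2\sqrt{h_l}}\,\frac{e_{ls}(x)}{\sinh x\cosh x}.
\label{FB}
\end{equation}
Hence $Xe_{ls}=X_l(s)e_{ls}$.

{\em Matrix of $M$} --
Formula 6.576.4 of Ref.~\cite{GR} gives $\int_0^\infty dy\,K_{is}(y)K_{is'}(y)=\pi^2/[2(\cosh\pi s+\cosh\pi s')]$.
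Parseval's identity applied to Eq.~(\ref{FB}) then yields
\begin{equation}
M_l(s,s')=\frac{\sqrt{h_l(s)h_l(s')}}{\cosh\pi s+\cosh\pi s'}.
\label{M}
\end{equation}

{\em Monotonicity} --
The ratio $\Phi'/\Phi$ obeys a Riccati equation whose source term increases with $l$.
Thus $\gamma_l$ increases with $l$, while $\Phi_{ls}(\phi)$ and $|X_l|$ decrease.
Moreover,
\[
\Phi_{ls}(\phi)\propto u^{l+1}\,{}_2F_1\big(\tfrac{l+1+is}2,\tfrac{l+1-is}2;l+\tfrac32;u^2\big)
\]
has positive Taylor coefficients, so $|X_l|$ increases with $u$.

For large $x$ and $x'$, the kernel in Eq.~(\ref{op}) becomes the convolution kernel
\[
G_l(v)=\frac{(-1)^l}{\pi uc}\,Q_l(u^{-1}\cosh v),\qquad v=x-x',
\]
whose Fourier transform is $X_l(s)$ \cite{CastinTignone}.
Since $G_l$ has a fixed sign, $|X_l(s)|\le|X_l(0)|$. Therefore
\begin{equation}
\lambda_l(s)\ge1-|X_1(0)|=1-\frac{2(1-\phi\cot\phi)}{\pi uc}.
\label{pos}
\end{equation}
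This bound is positive for $\alpha<13.6$ and exceeds $0.86$ for $\alpha\le1$.

\subsection{Phase shifts at the breakup threshold}

At $E=0$ we put $p=ke^v$ and $\chi=p^2F_l$.
Equation~(\ref{stm}) becomes $(1-e^{-v})\chi=-\tau$, where $\tau=G_l*\chi$ is smooth.
A standing wave has the form
\begin{equation}
\chi(v)=N\delta(v)-{\cal P}\,\frac{\tau(v)}{1-e^{-v}},
\end{equation}
where ${\cal P}$ denotes the principal value.
At a large atom-dimer distance $r$, its singular part gives a radial wave proportional to $N\sin(kr-l\pi/2)-\pi\tau(0)\cos(kr-l\pi/2)$.
Thus $\tan\delta_l=-\pi\tau(0)/N$.
The same singular part fixes the limits of $\hat\chi(s)=\int dv\,e^{-isv}\chi$:
\begin{equation}
\hat\chi(\pm\infty)=N\pm i\pi\tau(0)\propto e^{\mp i\delta_l}.
\label{lim}
\end{equation}

For the regular solution, $\chi$ decays at $v\to\infty$ and $e^{-v}\chi$ decays at $v\to-\infty$.
Then $\hat\chi$ is analytic and bounded in $-1\le{\rm Im}\,s\le0$, and it satisfies $\hat\chi(s-i)=\lambda_l(s)\hat\chi(s)$.
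Since $\ln\lambda_l$ is smooth and decays exponentially, one solution is
\begin{equation}
\hat\chi(s)=\exp\left[\frac i2\int_{-\infty}^\infty ds'\,\ln\lambda_l(s')\,\coth\pi(s-s')\right].
\end{equation}
Indeed, on the upper and lower edges of the strip the kernel equals ${\cal P}\coth\pm i\delta$, so the exponents differ by $\ln\lambda_l$.
This solution has a bounded inverse.
Any other solution divided by it extends to a bounded entire function of period $i$, which is a constant.
Finally, $\hat\chi(\pm\infty)=\exp(\pm i\int_0^\infty ds\ln\lambda_l)$, and comparison with Eq.~(\ref{lim}) gives Eq.~(\ref{thr}).

\subsection{The sum rule}

With $\lambda=1+X$ and $\eta=1/z$, Eq.~(\ref{op}) is the eigenvalue equation of ${\cal A}=\lambda^{-1/2}M\lambda^{-1/2}$ for the function $\lambda^{1/2}\chi$.
The interval $0<\eta<1$ is the atom-dimer continuum, and the eigenvalues $\eta_j=\sqrt{E_j/E_{\rm b}}>1$ are the trimers.
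The difference ${\cal A}-M$ is of trace class, because its kernel in $(s,s')$ is smooth and decays exponentially together with its derivatives.
The operator $\lambda^{1/2}-1$ has a smooth kernel in $(x,x')$, so $\lambda^{1/2}\chi$ and $\chi$ have the same singular part.
The pair $({\cal A},M)$ therefore has the phase shift $\delta_l$.

We use two standard theorems on trace-class perturbations \cite{Yafaev}.
Krein's formula states that ${\rm Tr}({\cal A}-M)=\int d\eta\,\xi(\eta)$, where $\xi$ is the spectral shift function.
For $\eta>1$, $\xi$ counts the eigenvalues above $\eta$.
In the continuum, the Birman--Krein formula identifies $\pi\xi$ with the phase shift, taken positive for a positive perturbation and continuous as $X$ is switched on.
A positive perturbation corresponds to $X<0$, that is, to attraction, so $\pi\xi=\delta_l$. Hence
\begin{equation}
\frac1\pi\int_0^1d\eta\,\delta_l+\sum_j(\eta_j-1)=\int_0^\infty ds\,\big(\lambda_l^{-1}-1\big)M_l(s,s).
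\end{equation}
Inserting Eq.~(\ref{M}) gives Eq.~(\ref{sumrule}).

\subsection{The high-energy limit}

By scaling, we may keep $k$ fixed and let $\kappa\to0$.
We split $f(0)=f_1+f_2+f_{\ge3}$ according to the number of factors $V$ in the iteration of Eq.~(\ref{tmat}).

{\em First two orders} --
On shell, $V({\bf k},{\bf q})=1/(|{\bf q}+u{\bf k}|^2+\kappa^2)$.
Thus
\begin{equation}
f_1=-\frac{2\kappa}{c^2[(1+u)^2k^2+\kappa^2]},\qquad
f_2=\frac{4\kappa}{\pi c^2}\int_0^\infty\frac{q^2\,dq}{[w(q)-\kappa]\,[(q-uk)^2+\kappa^2]\,[(q+uk)^2+\kappa^2]}.
\end{equation}
Near $q=uk$ we use
\[
\frac1{(q-uk)^2+\kappa^2}=\frac\pi\kappa\,\delta(q-uk)+{\rm f.p.}\frac1{(q-uk)^2}+O(\kappa),
\]
where f.p.\ is the Hadamard finite part.
At this point $1/(w-\kappa)=i/c^2k-\kappa/c^4k^2+O(\kappa^2)$.
Near $q=k$, dropping $\kappa$ from $w-\kappa$ changes the integral only by $O(\kappa\ln\kappa)$.
We obtain
\begin{equation}
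f_2=\frac{i}{c^4k}-\frac{\kappa}{c^6k^2}
+\frac{4\kappa}{\pi c^3k^2}\,{\rm f.p.}\!\int_0^\infty\frac{y^2\,dy}{(y^2-u^2)^2\sqrt{y^2-1-i0}}+o(\kappa).
\end{equation}
The part $y<1$ vanishes.
This follows by applying $1+u^2\partial/\partial u^2$ to the identity ${\cal P}\!\int_0^1dy/[(y^2-u^2)\sqrt{1-y^2}]=0$.
With $v=\sqrt{1-y^{-2}}$, the part $y>1$ equals
\[
\int_0^1\frac{dv}{(c^2+u^2v^2)^2}=\frac1{2c^2}+\frac{\phi}{2uc^3}.
\]
Adding $f_1$ gives the leading term of Eq.~(\ref{high}) and the constant $C_1$.

{\em All higher orders} --
For $E<0$ and small $z$, the remainder of $t$ in the forward direction is
\begin{equation}
t_{\ge3}({\bf p},{\bf p})=\frac{\pi c}{2p^2}\sum_l(2l+1)\Theta_l,\qquad
\Theta_l=b_l^{T}(1-zM)^{-1}X(\lambda-zM)^{-1}b_l,
\label{rem}
\end{equation}
where $b_l(s)=X_l(s)e_{ls}(x)$ and $T$ denotes the transpose without complex conjugation.
To reach $E+i0$ at fixed $p=k$, we rotate $\rho$ from $\sqrt E$ to $-i\sqrt E$.
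Along this path $|z|=\kappa/\sqrt E$ is constant and $x$ stays in the strip $|{\rm Im}\,x|\le\pi/2$.
The path ends at $x=\epsilon+i\pi/2$, with $\sinh\epsilon=\kappa/\sqrt E$.
There $b_l$ generally grows exponentially with $s$.
We control this growth with the weight $W(s)=\sqrt{X_0(s)}$.
Writing $\tilde M=WMW^{-1}$, we have
\begin{equation}
\Theta_l=\big[(1-z\tilde M)^{-1}Wb_l\big]^T\,\frac{X_l}{X_0}\,(\lambda_l-z\tilde M)^{-1}Wb_l .
\label{weighted}
\end{equation}
Three estimates make this expression converge uniformly.

(i) {\it The operators are bounded uniformly in $l$.}
We know that $|X_l/X_0|\le1$.
Since $\gamma_l\ge\gamma_0$, Eq.~(\ref{M}) gives $0\le M_l\le M_0\le\frac12\sech[\pi(s-s')/2]$.
Also,
\[
\frac{d\ln X_0}{ds}=\phi\coth s\phi-\frac1s-\frac\pi2\tanh\frac{\pi s}2
\]
lies between $-\pi/2$ and $0$, because $0<\coth y-1/y<\tanh y$ for $y>0$.
Hence $W(s)/W(s')\le e^{\pi|s-s'|/4}$.
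The kernel of $\tilde M$ is thus bounded by $e^{-\pi|s-s'|/4}$, and $\|\tilde M\|\le8/\pi$.
By Eq.~(\ref{pos}), both inverses in Eq.~(\ref{weighted}) have uniformly convergent Neumann series for $|z|\le1/3$ and $\alpha\le1$.

(ii) {\it In the strip, $|\Phi_{ls}(-ix)|\le\sqrt3\,|1+\cosh x|$.}
On its upper edge, $Y(v)=\Phi_{ls}(\pi/2-iv)$ obeys $Y''=-\Omega^2Y$, with
\[
\Omega^2=s^2+l(l+1)\sech^2v,\qquad Y(0)=1,\qquad Y'(0)=-i\gamma_l.
\]
Since $\Omega$ does not increase with $|v|$, neither does $|Y'|^2+\Omega^2|Y|^2$.
For $l\ge1$ we have $\gamma_l^2\le\gamma_l\gamma_{l+1}=s^2+(l+1)^2\le2\Omega^2(0)$.
Together with $\Omega(v)\ge\Omega(0)\sech v$, this gives $|Y|^2\le3\cosh^2v$.
For $l=0$, directly, $|Y|^2=1+\sin^2(sv)/\sinh^2(\pi s/2)\le\cosh^2v$.

The lower edge follows by parity, and on both edges $|1+\cosh x|=\cosh v$.
The function $\Phi_{ls}(-ix)/(1+\cosh x)$ is analytic in the strip and vanishes at infinity.
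The maximum principle then gives the claim.

(iii) {\it The partial-wave sum converges.}
The addition theorem in hyperbolic space \cite{Bander} reads
\[
\sum_l(2l+1)e_{ls}(x)e_{ls}(x')=\frac2\pi\,s\,\sinh x\sinh x'\,\frac{\sin s(x-x')}{\sinh(x-x')}.
\]
We continue it to $x=-x'=i\phi$, where the series still converges geometrically, and find
\[
\sum_l(2l+1)h_l\Phi_{ls}^2(\phi)=\frac uc\,s\sinh2\phi s.
\]
With Eq.~(\ref{defs}) and $\gamma_l\ge\gamma_0$, this implies
\begin{equation}
X_0\sum_l(2l+1)h_lX_l^2\le\frac{X_0\,s\sinh2\phi s}{uc^3\gamma_0^2}
=O\big(s^{-2}e^{(3\phi-\pi/2)s}\big)\qquad(s\to\infty).
\label{major}
\end{equation}
The bound is integrable for $\phi\le\pi/6$, that is, for $\alpha\le1$, including the equal-mass end point.

By (ii) and (iii), $\sum_l(2l+1)|Wb_l|^2$ has an integrable majorant on every bounded part of the closed strip.
With (i), the sum in Eq.~(\ref{rem}) is therefore analytic in $x$ and $z$ and continuous up to the edge of the strip.
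By uniqueness of analytic continuation it equals the physical amplitude.
The limit $\kappa\to0$ is the limit $z\to0$, $x\to i\pi/2$, and dominated convergence lets us take it term by term.
Using $e_{ls}^2(i\pi/2)=(-1)^{l+1}h_l/\pi$, we find
\begin{equation}
\Theta_l\to-\frac1\pi\int_0^\infty ds\,h_l\frac{|X_l|^3}{\lambda_l}.
\end{equation}
Thus $f_{\ge3}=\kappa[C_2+o(1)]/k^2$, which completes the derivation of Eq.~(\ref{high}).

\subsection{Sign of the high-energy coefficient}

{\em Monotonicity} --
The sum $C_2$ increases with $u$, because $1/c$ and every $|X_l|$ do.
The last term of $C_1$ increases for $u<1/2$, since $(1-u)(1+u)^3$ has the derivative $2(1+u)^2(1-2u)$.
Let $B$ be the square bracket in Eq.~(\ref{C1}).
For $u\le1/2$ we have $B>0.18$ and $dB/du\ge-2u/\pi c$.
Hence $dB/du+6uB/c^2>0$, and $B/c^6$ increases as well.
Continuity of $C$ follows from the bound (\ref{major}).

{\em End points} --
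At $u\to0$ only $X_0=\sech(\pi s/2)$ survives.
Then $C_1=4/\pi-3$ and $C_2=2-4/\pi$, so $C=-1$.
At $u=1/2$,
\[
C_1=\frac{64}{9\sqrt3\,\pi}-\frac{160}{81}>-0.67.
\]
Keeping only $l=0$ in $C_2$ gives
\begin{equation}
C_2>\frac{256}9\int_0^\infty\frac{ds}{s^3}\,H(s),\qquad
H=\frac{\tanh^2(\pi s/2)}{1+X_0(s)}\,\frac{(1-e^{-\pi s/3})^3}{4(1+e^{-\pi s})}.
\end{equation}
The function $H$ is increasing, with $H(1)>0.036$ and $H(2)>0.148$.
Therefore $C_2>\frac{256}{9}(\frac38\times0.036+\frac18\times0.148)>0.91$.
This proves $C>0.24$ for equal masses, and with it the existence and uniqueness of $\alpha_*$.

\subsection{Evaluation of the integrals}

The quoted decimal values come from the trapezoidal rule with step $1/2$, carried out by hand.
They are not rigorous bounds, and the proofs above do not depend on them.
The integrands follow from $\gamma_l\gamma_{l+1}=s^2+(l+1)^2$ and the Legendre recurrence for $\beta_l=\Phi_{ls}(\phi)$,
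\begin{equation}
\beta_{l+1}=\beta_{l-1}-(2l+1)\frac{\cot\phi}{\gamma_l}\beta_l,\qquad
\beta_{-1}=\frac{\cosh s\phi}{\cosh(\pi s/2)},\qquad
\beta_0=\frac{\sinh s\phi}{\sinh(\pi s/2)}.
\end{equation}

In Table~\ref{tab}, high partial waves are summed with the first-order result $\delta_l\simeq(-1)^{l+1}Q_l(1/u)/uc$.
By Heine's identity, its sum over all $l$ with weights $2l+1$ is $-1/[(1+u)c]$.
For $\alpha=1$ we find $\sum_l(2l+1)\delta_l=-0.429$.
This agrees with Eq.~(\ref{virial}) and the known value $B_{2,1}=-0.0683$ \cite{Liu}.

For $\alpha=1$, the integrand of $C_2$, summed over $l$, equals $0.719$, $1.064$, $0.585$, $0.164$, and $0.073$ at $s=\frac12$, $1$, $2$, $4$, and $6$.
The grid points up to $s=6$ contribute $2.339$ and the $s^{-2}$ tail contributes $0.428$.
With $C_1=-0.668$ this gives $C\approx2.10$.
In the same way, $C\approx0.21$, $0.06$, and $0.00$ at $u=1/3$, $0.3$, and $0.285$, which locates $\alpha_*\approx0.40$.

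\end{document}
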